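# Tenability and Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stalnaker's Thesis equates the probability of a conditional with the corresponding conditional probability. It has been known since 1976 that the unrestricted Thesis is compatible with van Fraassen's logic CE and incompatible with Stalnaker's logic C2. We ask where the boundary lies. We show that there is no strongest logic compatible with the Thesis, and that continuum many sublogics of C2 are maximal in this respect. Moreover, no algorithm decides whether a given theorem of C2 is compatible with the Thesis: the problem is $\Pi^0_1$-complete. The proof adapts Dorr and Mandelkern's tree semantics, storing a tiling of the plane in the failures of the axiom Reciprocity. We also identify the logic that the Thesis imposes, consisting of the sentences valid in all its regular models. This logic is characterized by finite tables of state descriptions. It is decidable, but not finitely axiomatizable.

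## 1 Introduction

Stalnaker (1970) proposed that the logic of the conditional could be recovered from its probabilities, by way of the following principle:

> *Stalnaker's Thesis*: $P(\varphi>\psi)=P(\psi\mid\varphi)$, whenever $\varphi$ has positive probability.

The logic he had in view was the system C2 of Stalnaker 1968. But Lewis (1976) showed that the Thesis does not survive conditionalization if the meaning of $>$ is held fixed. Stalnaker (1976) then showed that, trivial cases aside, it conflicts with C2 even for a single probability function. Hájek and Hall (1994) derived the conflict from weaker assumptions.

There are positive results as well. Van Fraassen (1976) constructed non-trivial models of the unrestricted Thesis for a weaker logic, CE. Bacon (2015) obtained a version that allows for background evidence, in a logic with all the axioms of C2 except Reciprocity. Dambreville (2011) gave a construction for a system with further equations governing nested conditionals. Call a logic *tenable* if it holds in some non-trivial model of the unrestricted Thesis. Then CE is tenable and C2 is not.

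These results locate particular logics on one side of the boundary or the other. They leave two general questions which, to our knowledge, have remained open.

The first is what the Thesis *permits*. Someone who gives up C2 for the sake of the Thesis will want to give up as little as possible. Is there a strongest tenable logic for them to retreat to? If not, is there at least a test for whether a given principle can be kept?

The second is what the Thesis *requires*. This was Stalnaker's original question. Which sentences hold in all models of the Thesis, and does CE, or some finite extension of it, capture them?

Our tools come from Dorr and Mandelkern (2024), who pursue the opposite response to the conflict, keeping C2 and restricting the Thesis. They discovered that the logic of van Fraassen's sequence models can be separated from their probabilistic behavior. If worlds are taken to be *trees*, and a conditional is evaluated at the first branch verifying its antecedent, then the logic changes, but the product measure still delivers a restricted Thesis.

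We exploit this separation. When a tree has many sequences of branches, we can choose which sequence each antecedent consults. The choice has no effect on the Thesis, but it controls which instances of Reciprocity hold, and it is free enough to encode a tiling of the plane. In §4 we use this to answer the first question: there is no strongest tenable logic, and tenability is undecidable even for theorems of C2.

For the second question we borrow Dorr and Mandelkern's approach to completeness, which starts from finitely many state descriptions and unfolds them into a model. In §5 we show that the logic required by the Thesis is decidable but has no finite axiomatization.[^1]

## 2 CE and its semantics

We begin with background. Our language has countably many atoms and the connectives $\neg$, $\wedge$ and $>$. The other Boolean connectives are defined as usual, and
$$\Box\varphi:=\neg\varphi>\bot,\qquad \Diamond\varphi:=\neg(\varphi>\bot).$$
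The symbol $>$ always stands for the conditional; inequalities are written with $<$ and $\le$. We often use the same notation for a sentence and its value.

**Definition 2.1.** A *conditional algebra* is a Boolean algebra with a binary operation $>$ obeying van Fraassen's laws:

- (I) $a>(b\wedge c)=(a>b)\wedge(a>c)$
- (II) $a>(b\vee c)=(a>b)\vee(a>c)$
- (III) $a\wedge(a>b)=a\wedge b$
- (IV) $(a>a)=1$.

It is *uniform* if $(a>0)=0$ for every $a\ne0$. A sentence is *valid* in it if its value is $1$ under every assignment of elements to the atoms.

By (I), $>$ is monotone in its consequent, so by (IV) we have $(a>1)=1$ and $(0>b)=1$. In a uniform algebra, $b\mapsto a>b$ is therefore a Boolean homomorphism for each $a\neq0$. Also, $\Box$ and $\Diamond$ take only the values $0$ and $1$ there: $\Box a=1$ iff $a=1$, and $\Diamond a=1$ iff $a\ne0$.

The standard examples come from *selection functions*. Suppose that for each non-empty set of worlds $a$ we have a map $f_a$ from worlds into $a$ which fixes every member of $a$. Setting $(a>b)=f_a^{-1}(b)$, and $(\varnothing>b)=1$, gives a uniform conditional algebra.

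CE is the set of sentences valid in all conditional algebras. A *logic* is a set of sentences that includes CE and is closed under substitution, detachment, and replacement of provable equivalents. The sentences valid in any one conditional algebra form a logic. C2 is the logic generated by
$$\textbf{Reciprocity}\qquad \big((p>q)\wedge(q>p)\wedge(p>r)\big)\to(q>r).$$
C2 is decidable (see Dorr and Mandelkern 2024, §2), and contains
$$\textbf{Cautious Monotonicity}\qquad \big(p>(q\wedge r)\big)\to\big((p\wedge q)>r\big).$$

### 2.1 Thesis models

**Definition 2.2.** A finitely additive probability function $P$ on a conditional algebra *obeys the Thesis at* $a$ if $P(a>b)=P(b\mid a)$ for all $b$. A *Thesis model* is a conditional algebra with a probability function that obeys the Thesis at every element of positive probability. The model is

- *regular* if every non-zero element has positive probability;
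- *non-trivial* if it has three disjoint elements of positive probability.

A set of sentences is *tenable* if there is a non-trivial Thesis model in which all its members are valid.

A set of sentences is thus tenable just in case the logic it generates is. We call a sentence tenable when its singleton is.

Suppose $a$ has positive probability in a Thesis model. Then $P(a>0)=0$, so $P(\Diamond a)=1$. In particular, regular Thesis models are uniform. Also, by (III), we can subtract $P(a\wedge b)$ from both sides of the Thesis to get
$$\textbf{Independence}\qquad P\big(\neg a\wedge(a>b)\big)=P(\neg a)\,P(b\mid a).$$

### 2.2 The untenability of C2

It will help to have Stalnaker's argument packaged in a single sentence. Say that $p,q$ are *spread* if $p\wedge q$, $p\wedge\neg q$ and $\neg p$ all have positive probability. A model is non-trivial iff it contains a spread pair. Define
$$s:=p\vee(p>q),\qquad \gamma:=\Diamond\big(\neg s\wedge(s>(p\wedge q))\big).$$

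**Lemma 2.3** (essentially Stalnaker 1976).

(a) $\neg\gamma$ is a theorem of C2.

(b) In any Thesis model, if $p,q$ are spread then $P(\gamma)=1$.

(c) In a regular Thesis model, if $p,q$ are not spread then $\gamma=0$.

*Proof.* (a) Since $s\wedge p$ is equivalent to $p$, Cautious Monotonicity takes us from $s>(p\wedge q)$ to $p>q$, and hence to $s$. So the sentence under the $\Diamond$ is refutable, and $\Diamond\bot$ is refutable by (IV).

(b) By Independence, $P(\neg s)=P(\neg p)(1-P(q\mid p))$, which is positive. By Independence again, the sentence under the $\Diamond$ has probability $P(\neg s)P(p\wedge q\mid s)$, which is also positive.

(c) If $\neg p=0$ or $p\wedge\neg q=0$, then $s=1$. Otherwise $p\wedge q=0$ and $s\ne0$, so $s>(p\wedge q)$ is $0$. Either way, $\gamma=\Diamond0=0$. ∎

## 3 Tree semantics

In Dorr and Mandelkern's tree models, a world consists of a root "protoworld" and an infinite sequence of branches, each of which is again a tree. When the antecedent is false, a conditional selects the first branch at which it is true. The Thesis holds for antecedents that depend only on the root, because these are independent of the branches being searched.

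To cover all antecedents, we follow Bacon (2015) in sorting them into ranks and giving each rank fresh material to search. Our departure is to give each rank *two* sequences to choose from.

Fix a countably additive probability space $W$ of protoworlds, with three disjoint events of positive probability. A *label* is a triple $(n,i,k)\in\mathbb N\times\{0,1\}\times\mathbb N$. A *tree* is a function $\xi$ from finite lists of labels to $W$. Its *root* is its value at the empty list. Its *$\ell$-branch* is the tree that sends a list $\tau$ to the value of $\xi$ at $\ell$ followed by $\tau$. Its *$(n,i)$-sequence* consists of its branches with labels $(n,i,0),(n,i,1),\dots$, and has *level* $n$.

Let $P$ be the product measure on trees. The root and the branches are mutually independent, and each branch is itself distributed according to $P$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the root and the sequences of level less than $n$. Let $\mathfrak B$ be the Boolean algebra $\bigcup_n\mathcal F_n$, with events that differ by a null set identified. The *rank* of $a\in\mathfrak B$ is the least $n$ such that $a$ has a representative in $\mathcal F_n$.

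**Definition 3.1.** A *routing* is any function $\chi:\mathfrak B\to\{0,1\}$. Given a routing, and $a\neq0$ of rank $n$, let $g_a(\xi)$ be the first member of the $(n,\chi(a))$-sequence of $\xi$ that belongs to $a$. Define
$$a>b\;:=\;(a\wedge b)\vee\big(\neg a\wedge g_a^{-1}(b)\big),$$
and let $(0>b)=1$. We call the result the *routed tree model* given by $\chi$.

**Lemma 3.2.** Every routed tree model is a regular, non-trivial Thesis model.

*Proof.* Let $a\ne0$ have rank $n$. The members of its sequence are independent and distributed according to $P$. So $g_a$ is defined almost everywhere, and
$$P(g_a^{-1}(b))=\sum_{k=0}^\infty P(\neg a)^kP(a\wedge b)=P(b\mid a).$$
Since there are countably many branches, each distributed according to $P$, altering $a$ or $b$ on a null set alters $g_a^{-1}(b)$ only on a null set. Thus $>$ is well defined.

The event $g_a^{-1}(b)$ depends only on a sequence of level $n$. It therefore lies in $\mathcal F_{n+1}$ and is independent of $\mathcal F_n$. Hence $a>b$ belongs to $\mathfrak B$, and
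$$P(a>b)=P(a\wedge b)+P(\neg a)P(b\mid a)=P(b\mid a).$$
Laws (I)–(IV) hold because $a>b$ is the preimage of $b$ under a selection function. The model is regular since null events have been identified with $0$, and non-trivial by the choice of $W$. ∎

Two antecedents with the same rank and route select from one and the same list: the tree itself, followed by their shared sequence. If each selects something that verifies the other, they select the same thing. So Reciprocity holds for any such pair. This already yields tenable principles beyond CE.

**Example 3.3.** Let $a_i=p\vee q_i$ for $i=1,2,3$, and let $a_4=a_1\oplus a_2\oplus a_3$, where $\oplus$ is exclusive disjunction. Consider
$$\bigvee_{1\le i<j\le4}\Big(\big((a_i>a_j)\wedge(a_j>a_i)\wedge(a_i>r_{ij})\big)\to(a_j>r_{ij})\Big).$$
This is a theorem of C2. It is not a theorem of CE, since a selection function can send the four antecedents to four different $p$-worlds. But it is tenable. Each $a_i$ is a Boolean combination of the other three, so the greatest of their ranks occurs at least twice. Under a constant routing, one disjunct therefore has value $1$.

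### 3.1 Detecting the routing

The routing makes no difference to the Thesis, but the language can detect it.

**Lemma 3.4.** In a routed tree model, suppose $0<c<a'<a<1$, where $a$ and $a'$ have the same rank. Then $(a>c)\le(a'>c)$ iff $\chi(a)=\chi(a')$.

*Proof.* Suppose the routes agree. If the first member of the shared list that lies in $a$ lies in $c$, then it is also the first member that lies in $a'$. This gives the inequality.

Suppose they differ. Then $\neg a$, $g_a$ and $g_{a'}$ are mutually independent, and $\neg a\le\neg a'$. So $\neg a\wedge(a>c)\wedge\neg(a'>c)$ has probability
$$P(\neg a)\,P(c\mid a)\,\big(1-P(c\mid a')\big),$$
which is positive. ∎

To use this test we need a way of producing antecedents of equal rank. Define
$$e\rhd z:=\big(\neg e\wedge(e>z)\big)\vee\big(e\wedge(\neg e>(e>z))\big).$$

**Lemma 3.5.** In a routed tree model, suppose $0<e<1$. Then $e\rhd z$ is monotone in $z$ and has probability $t=P(z\mid e)$. If $0<t<1$, its rank is exactly one more than that of $e$.

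*Proof.* Monotonicity follows from (I). Let $n$ be the rank of $e$, which is also that of $\neg e$. Then
$$e\rhd z=\big(\neg e\wedge g_e^{-1}(z)\big)\vee\big(e\wedge g_{\neg e}^{-1}(e>z)\big),$$
which lies in $\mathcal F_{n+1}$. Both preimages are independent of $\mathcal F_n$. The first has probability $t$. The second has probability $P(e>z\mid\neg e)$, which is $t$ by Independence.

So $P(u\wedge(e\rhd z))=tP(u)$ for every $u\in\mathcal F_n$. Taking $u=1$ gives the claim about probability. If $e\rhd z$ had rank at most $n$, taking $u=e\rhd z$ would give $t=t^2$. ∎

## 4 What the Thesis permits

We can now turn to our first question. This section proves the following two results.

**Theorem 4.1.** The set of tenable sentences is $\Pi^0_1$-complete, and so is the set of tenable theorems of C2. In particular, neither is decidable.

**Theorem 4.2.** There is no greatest tenable logic, and there are continuum many maximal ones. Both claims also hold among the logics included in C2.

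The plan is to write an array of bits into the routing, at addresses given by probabilities, and to read it back with Lemma 3.4. The difficulty is that an axiom must hold under *every* assignment to its atoms, so we cannot assume that any atom has a convenient probability. We will have to construct sentences whose probabilities are known in advance.

### 4.1 Fair dice

Hájek (1989) and Hall (1994) showed that non-trivial models of the Thesis cannot be too small. The next lemma gives more specific information: every such model contains a fair die with any number of faces, and the faces can be written down. The idea resembles von Neumann's (1951) method for getting fair tosses from a biased coin.

By a *partition* we mean a finite list of elements whose probabilities are positive and sum to $1$, and whose pairwise conjunctions have probability $0$. Define
$$a\circ u:=a\wedge(\neg a>u).$$
If $0<P(a)<1$ and $P(a\wedge u)=0$, then Independence gives
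$$P(a\circ u)=\frac{P(a)}{1-P(a)}\,P(u).\tag{1}$$
So $a\circ u$ is a scaled copy of $u$ lying inside $a$.

**Lemma 4.3.** For each $k\ge2$ there are sentences $d_1,\dots,d_k$ in the atoms $p,q$ with the following property. In any Thesis model, if $p,q$ are spread, then $d_1,\dots,d_k$ is a partition and each $d_i$ has probability $1/k$.

*Proof.* Start with the partition $p\wedge q,\ p\wedge\neg q,\ \neg p$. In any partition $a_1,\dots,a_m$ with $m\ge3$ we have $0<P(a_2\mid\neg a_1)<1$. So by (1), replacing $a_1$ with $a_1\circ a_2$ and $a_1\wedge\neg(a_1\circ a_2)$ gives a partition with one more cell. In this way we reach a partition $a_1,\dots,a_k,u$. With subscripts taken modulo $k$, put
$$e_i:=a_i\circ\big(a_{i+1}\circ(\cdots\circ(a_{i+k-1}\circ u)\cdots)\big).$$
Then $e_i\le a_i$, and $k$ applications of (1) give
$$P(e_i)=P(u)\prod_{j=1}^k\frac{P(a_j)}{1-P(a_j)}.$$
This is positive and does not depend on $i$.

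Let $e=e_1\vee\dots\vee e_k$ and $d_i:=e>e_i$. By the Thesis, $P(d_i)=1/k$. For $i\ne j$, (I) and the Thesis give $P(d_i\wedge d_j)=P(e_i\wedge e_j\mid e)=0$. ∎

### 4.2 Tiling axioms

Fix the sentences $d_1,\dots,d_6$ for a six-sided die. For sentences $x$ and $y$, write $\hat x$ for $x\wedge d_1$ and $\hat y$ for $y\wedge d_2$. These will serve as horizontal and vertical coordinates. We move along the axes with
$$h(x):=d_1\circ(d_3\circ\hat x),\qquad v(y):=d_2\circ\big((d_3\vee d_4)\circ\hat y\big).$$
By (1), in any Thesis model in which $p,q$ are spread,
$$P\big(\widehat{h(x)}\big)=\tfrac1{25}P(\hat x),\qquad P\big(\widehat{v(y)}\big)=\tfrac1{10}P(\hat y).\tag{2}$$

To read the bit stored at a pair of coordinates, we make two copies of each:
$$x_1:=d_3\circ\hat x,\quad x_2:=d_4\circ\hat x,\quad y_1:=d_5\circ\hat y,\quad y_2:=d_6\circ\hat y.$$
With $e:=x_1\vee x_2\vee y_1\vee y_2$, define
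$$C:=e\rhd x_1,\qquad A':=e\rhd(x_1\vee y_1),\qquad A:=e\rhd(x_1\vee y_1\vee y_2),$$
$$\mathrm{Bit}(x,y):=\Box\big((A>C)\to(A'>C)\big).$$

**Lemma 4.4.** For every function $\beta:(0,\infty)\to\{0,1\}$ there is a routed tree model with the following property. Whenever $p,q$ are spread and $\hat x,\hat y$ are non-zero, $\mathrm{Bit}(x,y)$ has the value $\beta\big(P(\hat x)/P(\hat y)\big)$.

*Proof.* The function $t(r)=(r+2)/(2r+2)$ is a bijection from $(0,\infty)$ to $(\frac12,1)$. Let $\chi(a)=1$ if $a$ has positive rank and $P(a)=t(r)$ for some $r$ with $\beta(r)=0$. Otherwise let $\chi(a)=0$. Rank and probability were defined without reference to $>$, so there is no circularity here.

Now suppose the hypotheses hold, and let $r=P(\hat x)/P(\hat y)$. The four copies lie in different faces of the die, so $e<1$. By (1), each $x_i$ has probability $P(\hat x)/5$ and each $y_i$ has probability $P(\hat y)/5$. Lemma 3.5 gives
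$$P(C)=\frac r{2r+2},\qquad P(A')=\frac12,\qquad P(A)=t(r).$$
It also shows that $0<C<A'<A<1$, and that $A$ and $A'$ have the same positive rank.

We have $\chi(A')=0$, while $\chi(A)=0$ iff $\beta(r)=1$. So by Lemma 3.4 and uniformity, $\mathrm{Bit}(x,y)=\beta(r)$. ∎

A *block* is a function $F:\{0,\dots,N-1\}^2\to\{0,1\}$, for some $N\geq1$. An array $G:\mathbb Z^2\to\{0,1\}$ *avoids* $F$ if no translate of $G$ extends $F$. It avoids a set of blocks if it avoids each member.

Write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$. To each block $F$ we associate an axiom in the four atoms $p,q,x,y$:
$$\textbf{Avoid}_F\qquad(\gamma\wedge\Diamond\hat x\wedge\Diamond\hat y)\to\neg\bigwedge_{0\le i,j<N}\mathrm{Bit}\big(h^i(x),v^j(y)\big)^{F(i,j)}.$$
Here $h^i$ and $v^j$ are iterates. By Lemma 2.3(a), all of these axioms are theorems of C2.

**Theorem 4.5.** For any set $\Phi$ of blocks, $\{\mathrm{Avoid}_F:F\in\Phi\}$ is tenable iff some array avoids $\Phi$. When it is tenable, it is valid in a routed tree model.

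*Proof.* ($\Leftarrow$) Suppose $G$ avoids $\Phi$. The numbers $25^{-m}10^{n}$, for $m,n\in\mathbb Z$, are pairwise distinct and form a multiplicative subgroup of $(0,\infty)$. Choose a representative $r_0$ of each coset, and define
$$\beta(r_0\,25^{-m}10^{n}):=G(m,n).$$
Take the model that Lemma 4.4 provides for $\beta$, and consider any assignment and any $F\in\Phi$.

By uniformity, the antecedent of $\mathrm{Avoid}_F$ has value $0$ or $1$. Suppose it has value $1$. Then $p,q$ are spread, by Lemma 2.3(c), and $\hat x,\hat y$ are non-zero. Write $P(\hat x)/P(\hat y)$ as $r_0\,25^{-m}10^n$. By (2) and Lemma 4.4, $\mathrm{Bit}(h^i(x),v^j(y))$ has the value $G(m+i,n+j)$. Since $G$ avoids $F$, the large conjunction has value $0$. So $\mathrm{Avoid}_F$ is valid.

($\Rightarrow$) Suppose the axioms are valid in a non-trivial Thesis model, and choose spread values for $p,q$. The elements of probability $1$ form a proper filter. Extend it to an ultrafilter $U$. For $m,n\in\mathbb N$, let
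$$G_0(m,n)=1\quad\text{iff}\quad\mathrm{Bit}\big(h^m(\top),v^n(\top)\big)\in U.$$
Consider $\mathrm{Avoid}_F$ with $h^m(\top)$ for $x$ and $v^n(\top)$ for $y$. By (2), $\hat x$ and $\hat y$ have positive probability. Together with Lemma 2.3(b), this shows that the antecedent has probability $1$. So the consequent belongs to $U$, which means that $F$ does not occur in $G_0$ at position $(m,n)$.

Thus no member of $\Phi$ occurs anywhere in $G_0$. By compactness of $\{0,1\}^{\mathbb Z^2}$, some subsequence of the translates $(i,j)\mapsto G_0(i+k,j+k)$ converges pointwise on $\mathbb Z^2$. The limit avoids $\Phi$. ∎

### 4.3 The boundary of tenability

We need one further fact, which is proved in Appendix A.

**Lemma 4.6.** A set of sentences is tenable iff all its finite subsets are. Moreover, the untenable sentences are recursively enumerable.

*Proof of Theorem 4.1.* Both sets are $\Pi^0_1$, by Lemma 4.6 and the decidability of C2. By Berger's (1966) theorem on the domino problem, it is $\Pi^0_1$-complete whether a given finite set $\Phi$ of blocks is avoided by some array.[^2] Theorem 4.5 reduces that problem to the tenability of $\bigwedge_{F\in\Phi}\mathrm{Avoid}_F$, which is a theorem of C2. ∎

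*Proof of Theorem 4.2.* For $\alpha\in[0,1]$, let
$$G_\alpha(i,j)=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor.$$
Let $\Phi_\alpha$ be the set of all blocks that $G_\alpha$ avoids, and let $\Sigma_\alpha$ be the corresponding set of axioms. Each $\Sigma_\alpha$ is tenable by Theorem 4.5.

In any array avoiding $\Phi_\alpha$, the number of ones in $N$ horizontally consecutive positions is within $1$ of $N\alpha$. So if $\alpha\ne\alpha'$, no array avoids both $\Phi_\alpha$ and $\Phi_{\alpha'}$, and $\Sigma_\alpha\cup\Sigma_{\alpha'}$ is untenable.

By Lemma 4.6, the union of a chain of tenable logics is tenable. Zorn's Lemma therefore extends each $\Sigma_\alpha$ to a maximal tenable logic, and also to one that is maximal among the tenable sublogics of C2. Different values of $\alpha$ give different logics. As the language is countable, there are exactly continuum many in each case, and so there is no greatest. ∎

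### 4.4 Evaluating the result

One might suspect that the undecidability comes from our particular definition of tenability. But the two halves of Theorem 4.5 leave a good deal of room.

The left-to-right half uses only finite additivity, does not use regularity, and would go through if the instances of the axioms merely had probability $1$. The right-to-left half supplies a regular model, based on a countably additive measure, over any non-trivial space of protoworlds we care to specify. In that model all antecedents of rank $0$ have the same route, so Reciprocity holds for antecedents that depend only on the root. Tenability thus remains undecidable on any definition that falls between these two.

The tiling axioms are not, of course, principles that anyone would propose for English. Their role is to exclude a general solution. Lemma 4.6 shows that every untenable principle has a finite proof of its untenability. Theorem 4.1 shows that there is no matching guarantee on the positive side: no effective system of model constructions can certify exactly the principles that may be kept.

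## 5 What the Thesis requires

We turn to our second question. The Thesis is silent about antecedents of probability $0$, so here we confine attention to regular models, where having value $1$ and having probability $1$ coincide. Let CE.T be the logic consisting of the sentences valid in all regular Thesis models.

By Lemma 4.3, non-trivial Thesis models are infinite, so we cannot hope to test sentences in finite ones. But a given sentence involves only finitely many conditionals, and their behavior can be recorded in a finite structure.

**Definition 5.1.** A *table* consists of a finite non-empty set $S$ of *states* and, for each non-empty $a\subseteq S$,

- a division of $a$ into disjoint non-empty *cells*, and
- a map $\delta_a$ from $S$ to the cells of $a$, with $s\in\delta_a(s)$ whenever $s\in a$.

The conditional $a>b$ is *settled* if $a$ is empty or $a\cap b$ is a union of cells of $a$. Its value is then $S$ if $a$ is empty, and $\{s:\delta_a(s)\subseteq b\}$ otherwise. The table *refutes* $\varphi$ if, under some assignment of subsets of $S$ to the atoms, every conditional in $\varphi$ is settled and the value of $\varphi$ is not $S$.

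A *weighting* is a probability function $\pi$ on $S$ that is positive on every state. It *balances* $a$ if, for every cell $D$ of $a$,
$$\pi(\{s:\delta_a(s)=D\})=\pi(D\mid a).$$
The table is *balanced* if a single weighting balances every non-empty $a$.

Intuitively, $\delta_a(s)$ gives partial information about where the supposition $a$ leads from $s$. When $a$ has only one cell it gives no information, and every weighting balances $a$.

**Theorem 5.2.** Let $\varphi$ have $k$ subsentences. The following are equivalent:

(a) $\varphi$ is not a theorem of CE.T;

(b) some balanced table refutes $\varphi$;

(c) some balanced table with at most $2^k$ states refutes $\varphi$.

The proof is in Appendix B.

**Corollary 5.3.** CE.T is decidable.

*Proof.* Up to isomorphism there are finitely many tables with at most $2^k$ states, and we can check which of them refute $\varphi$. A table is balanced iff a certain finite system of quadratic equations has a positive real solution. This is decidable, since the first-order theory of the ordered field of real numbers is (Tarski 1951). ∎

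### 5.1 Averaging

CE.T goes well beyond CE. For $n\ge2$, let
$$\mathrm{Part}_n:=\Box(c_1\vee\dots\vee c_n)\wedge\bigwedge_{i<j}\Box\neg(c_i\wedge c_j)\wedge\bigwedge_i\Diamond c_i,$$
and consider
$$\textbf{Averaging}_n\qquad\Big(\mathrm{Part}_n\wedge\bigwedge_i\Box\big(q\to(\neg c_i>q)\big)\Big)\to\big((\neg c_1>q)\to q\big).$$
Informally: if ruling out any one of $n$ alternatives never turns $q$ from true to false, then it never turns $q$ from false to true.

**Fact 5.4.** $\mathrm{Averaging}_n$ is a theorem of CE.T.

*Proof.* In a regular Thesis model the antecedent has value $0$ or $1$. Suppose it has value $1$. Then the $c_i$ form a partition, and $q\le(\neg c_i>q)$, so $P(q)\le P(q\mid\neg c_i)$ for each $i$. But
$$\sum_iP(\neg c_i)P(q\mid\neg c_i)=(n-1)P(q)=\sum_iP(\neg c_i)P(q).$$
So each of these inequalities is an equality. By regularity, $q=(\neg c_1>q)$. ∎

Each further alternative brings a new constraint, and no finite set of axioms captures them all.

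**Theorem 5.5.** $\mathrm{Averaging}_n$ is not derivable from the theorems of CE.T that contain fewer than $n$ conditionals. Hence CE.T is not finitely axiomatizable.

Here $\Box$ and $\Diamond$ count as conditionals. The proof is in Appendix C.

## 6 Conclusion

The conflict between Stalnaker's Thesis and C2 invites the thought that there is some best weakening of C2, waiting to be found, which the Thesis allows. We have seen that there is none. There are continuum many incompatible ways of keeping as much as possible, and no algorithm tells us which principles can be kept. The logic that the Thesis forces on us is better behaved, since it is decidable, although no finite list of axioms captures it.

Our undecidability proof makes essential use of nested conditionals. Example 3.3 shows that there are tenable principles beyond CE which involve no nesting. We do not know whether tenability is decidable for such principles.

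## Appendix A. Compactness for tenability

*Proof of Lemma 4.6.* Given a set of sentences $\Sigma$, consider the two-sorted first-order theory which says the following.

1. The first sort is a conditional algebra in which each member of $\Sigma$ is valid. This takes one universally quantified equation for each member.
2. The second sort is an ordered field.
3. $P$ is a finitely additive map from the first sort to the unit interval of the second, with $P(1)=1$.
4. $P(a>b)P(a)=P(a\wedge b)$ for all $a$ and $b$.
5. There are three disjoint elements, each with probability at least $1/4$.

We claim that this theory is consistent iff $\Sigma$ is tenable.

A non-trivial Thesis model validating $\Sigma$ satisfies 1–4. It satisfies 5 by Lemma 4.3 with $k=3$, using $d_1$, $d_2\wedge\neg d_1$ and $d_3\wedge\neg d_1\wedge\neg d_2$.

Conversely, take a model of the theory and replace each $P(a)$ by its standard part, the real number with the same position relative to the rationals up to an infinitesimal. On bounded elements of an ordered field, this operation preserves sums, products and $\le$. So 3–5 still hold, and we have a non-trivial Thesis model validating $\Sigma$.

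The lemma now follows from the compactness and completeness theorems for first-order logic. ∎

## Appendix B. Completeness for CE.T

We first pass from algebras to tables. We state the lemma with a weak hypothesis, for use in Appendix C.

**Lemma B.1.** Suppose that $\varphi$ has $k$ subsentences, and that its value is not $1$ under some assignment in a uniform conditional algebra. Suppose also that some probability function $P$, positive on all non-zero elements, obeys the Thesis at every non-zero value of an antecedent in $\varphi$. Then a balanced table with at most $2^k$ states refutes $\varphi$.

*Proof.* A *state description* is a conjunction containing, for each subsentence of $\varphi$, either that subsentence or its negation. Let $S$ be the set of non-zero values of state descriptions. These are the atoms of the Boolean subalgebra generated by the values of the subsentences, and we identify that subalgebra with the power set of $S$.

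Let $a\ne0$ be the value of some antecedent. Let $b_1,\dots,b_m$ be the values of all the consequents that occur in $\varphi$ with an antecedent of value $a$. The cells of $a$ will be the non-zero elements of the form
$$D=a\wedge\pm b_1\wedge\dots\wedge\pm b_m,$$
where $\pm$ indicates an optional negation. Since $b\mapsto a>b$ is a Boolean homomorphism sending $a$ to $1$,
$$(a>D)=\pm(a>b_1)\wedge\dots\wedge\pm(a>b_m).$$
So the elements $a>D$ are subsets of $S$. They are pairwise disjoint, and their union is $S$.

Let $\delta_a(s)$ be the cell $D$ with $s\le(a>D)$. If $s\le a$, then $s\le D$ by (III), as required. Give every other non-empty subset of $S$ a single cell.

Each $a>b_i$ is settled in this table. Its value there is the join of the elements $a>D$ with $D\le b_i$, which is its value in the algebra. By induction, every subsentence of $\varphi$ has the same value in the table as in the algebra, so the table refutes $\varphi$. Finally, $P$ restricts to a weighting that balances the table, since $P(a>D)=P(D\mid a)$. ∎

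For the other direction, we refine the states of a table one antecedent at a time. Step-by-step constructions of this kind go back to van Fraassen (1976), and Dambreville (2011) gives one in which a single algebra serves for all probability functions. We need a version that respects prescribed values for conditionals and keeps track of each antecedent separately.

**Lemma B.2.** For every table on $S$ there is a uniform conditional algebra $\mathfrak A$ such that:

(a) $\mathfrak A$ contains the power set of $S$ as a Boolean subalgebra, and agrees with the table on all settled conditionals;

(b) every weighting $\pi$ extends to a probability function on $\mathfrak A$ that is positive on all non-zero elements and obeys the Thesis at each of them, except perhaps at those subsets of $S$ which $\pi$ fails to balance.

*Proof.* Given a table and a non-empty $a\subseteq S$, we define its *refinement at* $a$. The new states are
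$$S'=\{(s,s):s\in a\}\cup\{(s,t):s\notin a,\ t\in\delta_a(s)\}.$$
For $b\subseteq S$, let $b'=\{(s,t)\in S':s\in b\}$. Since cells are non-empty, $b\mapsto b'$ is a Boolean embedding. The new cells and maps are as follows.

- The cells of $a'$ are singletons, and $\delta_{a'}(s,t)=\{(t,t)\}$.
- For non-empty $c\ne a$, the cells of $c'$ are the sets $D'$ with $D$ a cell of $c$, and $\delta_{c'}(s,t)=\delta_c(s)'$.
- Every other non-empty subset of $S'$ has a single cell.

Every conditional with antecedent $a'$ is now settled. Previously settled conditionals remain settled and keep their values. This is immediate for antecedents other than $a$. For $a$, note that $t\in\delta_a(s)$ for every $(s,t)\in S'$. So when $a\cap b$ is a union of cells, $t\in b$ iff $\delta_a(s)\subseteq b$.

Given a weighting $\pi$, define
$$\pi'(s,t)=\begin{cases}\pi(s)&\text{if }s\in a,\\ \pi(s)\,\pi(t)/\pi(\delta_a(s))&\text{otherwise.}\end{cases}$$
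This is a weighting, and $\pi'(b')=\pi(b)$ for all $b\subseteq S$. So for $c\neq a$, it balances $c'$ if $\pi$ balances $c$. It balances the new sets, since they have only one cell.

Suppose that $\pi$ balances $a$. Let $t$ belong to the cell $D$ of $a$, and put $E=\{s:\delta_a(s)=D\}$. Then $E\cap a=D$ and $\pi(E)=\pi(D)/\pi(a)$. The states that $\delta_{a'}$ sends to $\{(t,t)\}$ have total weight
$$\pi(t)+\big(\pi(E)-\pi(D)\big)\frac{\pi(t)}{\pi(D)}=\frac{\pi(t)}{\pi(a)}.$$
So $\pi'$ balances $a'$.

Now refine repeatedly, identifying each set with its images at later stages. Each stage is finite, so we can arrange that every non-empty set that ever appears is treated infinitely often. Let $\mathfrak A$ be the union of the resulting chain of Boolean algebras. The construction of $\mathfrak A$ does not depend on $\pi$.

Any finitely many elements are present together at some stage. After the next refinement at $a\ne0$, the conditionals with antecedent $a$ are given by a selection function. So $>$ is everywhere defined, and satisfies (I)–(IV) and uniformity. This proves (a).

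The successive extensions of $\pi$ define a finitely additive probability function on $\mathfrak A$ that is positive on non-zero elements. Every non-zero element, apart from the exceptions in (b), is balanced at all stages at which it is present. Summing over cells gives the Thesis for each settled conditional with such an antecedent, and every conditional is eventually settled. This proves (b). ∎

*Proof of Theorem 5.2.* Regular Thesis models are uniform, so Lemma B.1 shows that (a) implies (c). Clearly (c) implies (b). Given (b), Lemma B.2 provides a regular Thesis model in which $\varphi$ is not valid, which gives (a). ∎

## Appendix C. CE.T is not finitely axiomatizable

The argument follows a pattern familiar from Scott and Suppes (1958). We find $n$ constraints that cannot all be met, although any $n-1$ of them can.

*Proof of Theorem 5.5.* Let $S=\{1,\dots,n\}\times\{0,1,2\}$. Let $c_i$ be the column $\{i\}\times\{0,1,2\}$, let $a_i=S\setminus c_i$, and let $q=\{1,\dots,n\}\times\{2\}$.

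Give $a_i$ the two cells $a_i\cap q$ and $a_i\setminus q$. Let $\delta_{a_i}$ send $(i,1)$ and $(i,2)$ to the first, send $(i,0)$ to the second, and send each member of $a_i$ to its own cell. Give all other non-empty sets a single cell.

Let $\mathfrak A$ be the algebra that Lemma B.2 provides for this table. In $\mathfrak A$,
$$(a_i>q)=q\cup\{(i,1)\}.$$
So the antecedent of $\mathrm{Averaging}_n$ has value $1$, while its consequent fails at $(1,1)$. Thus $\mathrm{Averaging}_n$ is not valid in $\mathfrak A$.

Next, for each $j$ we define a weighting $\pi_j$. Put $\rho=n/(3(n-1))$, so that $\frac13<\rho\le\frac23$. Each column gets weight $1/n$. Within column $j$, this is divided among rows $0,1,2$ in the proportions $(\frac16,\frac16,\frac23)$. Within every other column it is divided in the proportions $(1-\rho,\ \rho-\frac13,\ \frac13)$. For $i\ne j$,
$$\pi_j(q\mid a_i)=\frac{\frac23+\frac{n-2}3}{n-1}=\rho,\qquad \pi_j(a_i>q)=\frac{n-1}n\rho+\frac1n\rho=\rho.$$
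So $\pi_j$ balances every non-empty set other than $a_j$. By Lemma B.2, it extends to a probability function $P_j$ on $\mathfrak A$ that is positive on non-zero elements and obeys the Thesis at all of them other than $a_j$.

Now let $\varphi$ be a theorem of CE.T with fewer than $n$ conditionals, and take any assignment in $\mathfrak A$. The sets $a_1,\dots,a_n$ are distinct, so some $a_j$ is not the value of any antecedent in $\varphi$. If the value of $\varphi$ were not $1$, Lemma B.1 applied to $P_j$ would give a balanced table refuting $\varphi$, contrary to Theorem 5.2. So $\varphi$ is valid in $\mathfrak A$.

The sentences valid in $\mathfrak A$ therefore form a logic that contains all such $\varphi$ and omits $\mathrm{Averaging}_n$. This proves the first claim. Any finite set of theorems of CE.T consists of sentences with fewer than $n$ conditionals, for some $n\geq2$. So the second claim follows from Fact 5.4. ∎

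[^1]: Two recent papers ask related questions without probability. Kocurek, Walsh and Weiss (2026) show that the quantified logic of Stalnaker's selection semantics is not axiomatizable; our language is propositional throughout. Rosella and Weiss (2026) study conditional logics that are maximal with respect to consistency, where we are concerned with maximality with respect to tenability.

[^2]: Berger's theorem concerns whether a finite set of square tiles with colored edges can tile the plane. The passage to binary blocks is standard. Code the $t$th of $m$ tiles by the horizontal word $110(00)^{t-1}10(00)^{m-t}$, of length $L=2m+3$. In a concatenation of such words, $11$ marks exactly the beginnings of words. Let $\Phi$ contain the blocks of side $3L$ that do not occur in the code of any correctly tiled finite rectangle. The arrays avoiding $\Phi$ are then exactly the translates of codes of tilings of the plane.
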